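\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{continuation}[theorem]{Continuation}
\newtheorem{concluding}[theorem]{Concluding Remarks}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\rest}{\mathord{\restriction}}

\title{Counting open sets without pcf theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a strong limit cardinal of countable cofinality and let
$\mu\ge\lambda$. Shelah proved that a space with a base of cardinality
$\le\mu$ and more than $\mu$ open sets has at least $2^\lambda$ open sets,
and that $\lambda$ points and $\lambda$ open sets suffice to witness this.
No separation axiom is assumed. His proof depends on the revised GCH theorem
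of pcf theory. We give a short proof of the full statement
(Theorem~\ref{main}) which quotes only the Erd\H{o}s--Rado theorem for pairs.
The main step (Claim~\ref{split}) is to pass to a coarser topology which still
has more than $\mu$ open sets and has as few generators as possible. The case
$\lambda=\aleph_0$ is included.
\end{abstract}

\bigskip
\centerline{$*\qquad *\qquad *$}
\bigskip

How many open sets can a space with a base of cardinality $\mu$ have? Two
values are easy to realize.

\begin{example}\label{ex}
If $\aleph_0\le\lambda\le\mu<2^\lambda$, then among the spaces with a base of
cardinality $\mu$ there is one with exactly $\mu$ open sets and one with
exactly $2^\lambda$ open sets.
\end{example}

CONSTRUCTION: For the first take the ordinal $\mu$, with its initial segments
as the open sets. For the second take the topological sum of this space and a
discrete space with $\lambda$ points.\hfill$\Box_{\ref{ex}}$
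\medskip

Remarks: Shelah showed that no value in between occurs when $\lambda$ is
strong limit of cofinality $\aleph_0$. He treated countable bases in
\cite{454} and the general case in \cite{454a}. There the result is first
obtained under an assumption on covering numbers (Theorem~2), which is then
removed (Conclusion~21) by the revised GCH theorem of \cite{460}. That theorem
has since received other proofs and expositions (see \cite{Ei}), but we know of
no earlier proof of the topological result which does without it.

We take from \cite{454a} the equivalence relation $E$ below and the plan of
splitting large families of open sets along a tree. The idea of applying the
Erd\H{o}s--Rado theorem to open sets whose approximations are shared by many
others also comes from there (see Claims 5 and 6 of that paper). Two things are
different. First, we obtain the approximations from a generating family of
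least cardinality. This kind of minimal choice is a familiar device in set
theory, and here it makes covering numbers unnecessary. Second,
Claim~\ref{classes} handles spaces with more than $\mu$ points by a direct
count. It replaces the ideal of small subspaces, the rank analysis of linear
orders and the chain of elementary submodels used in \cite{454a}.

The one result we quote is the following theorem of Erd\H{o}s and Rado
\cite{ER}: if $\theta$ is infinite, then every colouring of the pairs from
$(2^\theta)^+$ by at most $\theta$ colours is constant on the pairs from some
set of cardinality $\theta^+$. For a finite cardinal $k$ we let $k^+=k+1$.

\begin{theorem}\label{main} {\rm (}{\bf Main}{\rm ; Shelah \cite{454a})}
Assume
\begin{enumerate}
\item[(a)] $\lambda$ is a strong limit cardinal of cofinality $\aleph_0$
(possibly $\lambda=\aleph_0$) and $\mu\ge\lambda$;
\item[(b)] $T$ is a topology on a set $\Omega$, with a base of cardinality
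$\le\mu$.
\end{enumerate}
\underline{Then}
\begin{enumerate}
\item $|T|\le\mu$ or $|T|\ge 2^\lambda$.
\item If $|T|>\mu$, there are $X_0\subseteq\Omega$ and $B'\subseteq T$, both
of cardinality $\lambda$, such that the unions of subfamilies of $B'$ have
$2^\lambda$ distinct traces on $X_0$. In particular
$|\{U\cap X_0:U\in T\}|=2^\lambda$.
\end{enumerate}
\end{theorem}

\begin{definition}
Fix $\lambda,\mu$ as in (a). A family of sets is \underline{small} if it has
at most $\mu$ members, and \underline{large} otherwise. An
\underline{interval} of a topology $T$ is a family
\[[V,W]=\{U\in T: V\subseteq U\subseteq W\},\]
where $V\subseteq W$ are members of $T$.
\end{definition}

PROOF of Theorem~\ref{main}: It is enough to prove (2). We shall show that a
large interval contains many pairwise disjoint large intervals, and then
iterate. Note that
\[[V,W]\cap[V',W']=\emptyset\quad\mbox{iff}\quad
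(V\setminus W')\cup(V'\setminus W)\ne\emptyset.\leqno(*)\]
[Why? A point of the set on the right distinguishes every member of the first
interval from every member of the second. If there is no such point, then
$V\cup V'$ lies in both.]

In the next two claims $T$ is any large topology, on any set $\Omega$, which
has a small base.

\begin{claim}\label{classes}
For $x,y\in\Omega$ let $S(x,y)$ be the family of open sets containing exactly
one of $x,y$, and write $x\,E\,y$ if $S(x,y)$ is small. Then $E$ is an
equivalence relation with at least $\lambda$ classes.
\end{claim}

PROOF: $E$ is reflexive and symmetric, and it is transitive because
$S(x,z)\subseteq S(x,y)\cup S(y,z)$. Identifying points which lie in the same
open sets changes neither $|T|$ nor the number of classes, so we may assume
that the space is $T_0$. Let $B$ be a small base.

We first show that each class $Y$ has at most $\mu$ points. Regard $Y$ as a
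subspace, and choose a dense $D\subseteq Y$ with $|D|\le\mu$. Let $G\ne Y$ be
open in $Y$, and fix $y\in Y\setminus G$. A nonempty open subset of $G$ meets
$D$ and omits $y$, so it is the trace on $Y$ of a member of the small family
$\bigcup_{d\in D}S(d,y)$. Thus $G$ has at most $\mu$ open subsets. As the space
is $T_0$, the open subsets $G\setminus\overline{\{x\}}$ for $x\in G$ are
pairwise distinct, so $|G|\le\mu$. Again by $T_0$, the sets $b\cap Y$ with
$b\in B$ and $b\cap Y\ne Y$ cover all but at most one point of $Y$. There are
at most $\mu$ of them and each has at most $\mu$ points, so $|Y|\le\mu$.

Now suppose there are fewer than $\lambda$ classes. Then $|\Omega|\le\mu$, so
the family $\bigcup\{S(x,y):x\,E\,y\}$ is small. Every open set outside this
family is a union of classes, and there are fewer than $\lambda$ such unions
since $\lambda$ is strong limit. So $T$ is small, a
contradiction.\hfill$\Box_{\ref{classes}}$

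\begin{claim}\label{split}
For every cardinal $\theta<\lambda$, $T$ has $\theta$ pairwise disjoint large
intervals.
\end{claim}

PROOF: Let $\nu$ be the least cardinal for which some open sets $G_\beta$
($\beta<\nu$) form a subbase of a large topology $T'\subseteq T$. Then
$\aleph_0\le\nu\le\mu$. A large interval of $T'$ gives a large interval of $T$
with the same endpoints, and by $(*)$ disjointness depends only on the
endpoints. So we may assume $T=T'$. (It still has a small base, namely the
finite intersections of the $G_\beta$.)

For $\alpha<\nu$ let $T_{<\alpha}$ be the topology generated by
$\{G_\beta:\beta<\alpha\}$. It is small, by the minimality of $\nu$. For
$U\in T$ let $U^\alpha$ be the interior of $U$ in $T_{<\alpha}$. The
topologies $T_{<\alpha}$ increase with $\alpha$ and their union is a base of
$T$. Hence the sets $U^\alpha$ increase with $\alpha$ and
$U=\bigcup_{\alpha<\nu}U^\alpha$.

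Put $\chi=(2^\theta)^+<\lambda$. By Claim~\ref{classes} there is a set $Z$ of
pairwise $E$-inequivalent points with $2^\chi<|Z|<\lambda$. For each
$\alpha<\nu$, partition $T$ according to the value of the pair
$(U\cap Z,\,U^\alpha)$. This partition has at most
$2^{|Z|}\cdot|T_{<\alpha}|\le\mu$ pieces. Call $U\in T$ \underline{typical} if
for every $\alpha<\nu$ the piece containing $U$ is large. The $\nu$ partitions
together have at most $\mu$ small pieces, so all but at most $\mu$ open sets
are typical.

For distinct $x,y\in Z$ the family $S(x,y)$ is large, so it has a typical
member. Thus the typical sets separate the points of $Z$. Since $|Z|>2^\chi$,
they have more than $\chi$ traces on $Z$. Choose typical sets $U_i$ ($i<\chi$)
with pairwise distinct traces on $Z$, and let
\[W_i=\bigcup\{U\in T: U\cap Z=U_i\cap Z\},\qquad
I_i^\alpha=[U_i^\alpha,W_i].\]
Then $W_i\cap Z=U_i\cap Z$, and:
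\begin{description}
\item[(a)] every $I_i^\alpha$ is large.

[Why? It includes the piece of the $\alpha$-th partition containing $U_i$.]

\item[(b)] if $i\ne j$, then $I_i^\alpha\cap I_j^\alpha=\emptyset$ for all
sufficiently large $\alpha<\nu$.

[Why? By symmetry we may assume there is $z\in Z\cap U_i\setminus U_j$. Then
$z\notin W_j$, while $z\in U_i^\alpha$ for all sufficiently large $\alpha$.
Apply $(*)$.]
\end{description}

Fix a cofinal $C\subseteq\nu$ with $|C|=\cf\nu$. For $i<j<\chi$ choose
$c(i,j)\in C$ such that $I_i^\alpha\cap I_j^\alpha=\emptyset$ whenever
$c(i,j)\le\alpha<\nu$. It suffices to find $H\subseteq\chi$ of cardinality
$\theta$ and $\alpha<\nu$ such that $c(i,j)\le\alpha$ for all $i<j$ in $H$, for
then the intervals $I_i^\alpha$ ($i\in H$) are as required.
\medskip

\underline{Case 1:} $\theta<\cf\nu$. Any $H$ of cardinality $\theta$ will do,
since it has fewer than $\cf\nu$ pairs.
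\medskip

\underline{Case 2:} $\theta\ge\cf\nu$. Then $\theta$ is infinite and $c$ takes
at most $\theta$ values. By the Erd\H{o}s--Rado theorem, $c$ is constant on the
pairs from some $H$ of cardinality $\theta$.\hfill$\Box_{\ref{split}}$

\begin{continuation} {\bf (of the proof of Theorem~\ref{main})}
\end{continuation}
Let $T$ be as in the theorem, with $|T|>\mu$. Choose cardinals
$0=\lambda_0<\lambda_1<\cdots$ with supremum $\lambda$, and let $L_n$ be the
set of functions from $\lambda_n$ to $2$, so $|L_n|<\lambda$. By induction on
$n$ we choose large intervals $I_s=[V_s,W_s]$ for $s\in L_n$ such that:
\begin{description}
\item[(i)] the intervals $I_s$ for $s\in L_n$ are pairwise disjoint;
\item[(ii)] if $t\in L_{n+1}$ extends $s\in L_n$, then $I_t\subseteq I_s$.
\end{description}
Start with $I_\emptyset=[\emptyset,\Omega]=T$. Suppose $I_s$ has been chosen,
where $s\in L_n$. The map $U\mapsto U\setminus V_s$ is an order isomorphism of
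$I_s$ onto the topology of the subspace $W_s\setminus V_s$. That topology is
therefore large, and it has a small base. Applying Claim~\ref{split} to it and
pulling back, we get $|L_{n+1}|$ pairwise disjoint large intervals of $T$
inside $I_s$. Assign distinct ones to the extensions of $s$ in $L_{n+1}$. This
completes the induction.

Let $B'=\{V_s:s\in\bigcup_n L_n\}$. For each $n$ and distinct $s,t\in L_n$,
use (i) and $(*)$ to choose a point
\[x_{s,t}\in(V_s\setminus W_t)\cup(V_t\setminus W_s),\]
and let $X_0$ be the set of these points. Both $B'$ and $X_0$ have cardinality
at most $\lambda$. For $\eta:\lambda\to2$ put
\[U_\eta=\bigcup_{n<\omega}V_{\eta\rest\lambda_n}.\]
By (ii), the sets $V_{\eta\rest\lambda_n}$ increase with $n$ and the sets
$W_{\eta\rest\lambda_n}$ decrease, so $U_\eta\in I_{\eta\rest\lambda_n}$ for
every $n$. If $\eta\ne\eta'$, then for some $n$ the functions
$s=\eta\rest\lambda_n$ and $t=\eta'\rest\lambda_n$ are distinct, and $x_{s,t}$
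belongs to exactly one of $U_\eta,U_{\eta'}$. So the $2^\lambda$ sets $U_\eta$,
each a union of members of $B'$, have distinct traces on $X_0$. As $\lambda$ is
strong limit, this also forces $|X_0|=|B'|=\lambda$.\hfill$\Box_{\ref{main}}$

\begin{concluding}
{\rm
\begin{enumerate}
\item The family $B'$ can be taken inside any prescribed base $B$ of $T$. For
each $V\in B'$ and $x\in V\cap X_0$ choose $b\in B$ with $x\in b\subseteq V$.
Unions of these at most $\lambda$ sets give all the traces on $X_0$ obtained
above.
\item The assumption $\cf\lambda=\aleph_0$ was used only in building the tree.
Claims \ref{classes} and \ref{split} hold, with the same proofs, for every
strong limit $\lambda\le\mu$.
\item Theorem 22 of \cite{454a} goes on to list canonical configurations of
points and open sets occurring in such spaces. That is a separate result,
which we neither use nor reprove.
\end{enumerate}
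}
\end{concluding}

\end{document}
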